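\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Thomas-Fermi Correspondence for Hot Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Thomas-Fermi correspondence relates a complex scalar field to purely
kinetic $k$-essence, a fluid without entropy or vorticity. We extend it to
fluids that have both, and prove it with dynamical gravity. For any equation
of state $\rho(n,s)$ with $\rho+p\neq0$ and $0<c_s^2<1$ we construct a theory
of six complex scalars with a small parameter $\epsilon$. Its exact solutions
approximate every smooth, spatially closed solution of the Einstein-Euler
equations on finite time intervals, with error $O(\epsilon^2)$ in all
derivatives. With more fields, the field space can be taken flat. Particle
number and entropy are both Noether charges. In particular, phantom dark
energy with positive temperature, entropy and heat capacities is a limit of
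classical scalar field theory.
\end{abstract}

\section{Introduction}

Three questions arise when dark energy (DE) is modelled by scalar fields and
is also assigned a temperature. Can a fluid made of ordinary classical fields
carry entropy? Can its temperature and entropy both be positive in the phantom
regime $\rho+p<0$? In what sense do solutions of the field equations approach
those of the fluid?

At zero chemical potential the relation $Ts=\rho+p$ forces a phantom to have
negative entropy or negative temperature \cite{lim,gonz}. Bili\'c
\cite{bil1,bil2} and Lima and Pereira \cite{per} observed that a chemical
potential $\mu$ removes this obstruction. The analysis of \cite{bil1} rests on
the Thomas-Fermi (TF) correspondence \cite{btv}: if the gradients of its
modulus are neglected, a selfinteracting complex scalar becomes a purely
kinetic $k$-essence with Lagrangian $W(X)$. Thermodynamics then permits a
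pressure $W(\mu^2f(T/\mu))$ with positive entropy. However, the saddle point
analysis of the field theory in \cite{bil1} gives only $T=0$ and $S=0$.

Related work has taken three directions. Thermal fluctuations of the
condensate have been treated perturbatively as a phonon gas
\cite{bil2,car,kou}. Fluids with entropy have been described by actions that
are nonlinear in the squared field gradients \cite{sch,dub1,bal}. Finally, the
TF correspondence has been tested on cosmological backgrounds and their linear
perturbations \cite{bab,muk}, and has been proved in flat spacetime in two
settings. Reall and Warnick \cite{rea} treated the Goldstone mode of the Higgs
potential. Salvi \cite{sal} obtained the barotropic Euler equations from
power-law potentials, with convergence in Lebesgue norms. In all these TF
limits the fluid has a single thermodynamic variable.

This paper has two aims. The first is to extend the TF correspondence to fluids
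with two thermodynamic variables, with arbitrary entropy gradients and
vorticity, and to prove convergence for the full Einstein equations without
symmetry. This is the content of Theorems 1 and 2. The second is to show that
the hot phantom states proposed in \cite{bil1} are limits of exact solutions of
such field theories. The conclusion $T=S=0$ is thus a feature of the one-field
model.

The model combines the velocity potentials of Schutz \cite{sch} with the
device of giving an auxiliary field a small kinetic term \cite{bab,muk}. A
nonrelativistic fluid with entropy was rewritten in terms of a two-component
wave function in \cite{khe}. The proof follows the usual scheme of an asymptotic
series and a stability estimate. As in \cite{sal}, energy is measured along
the fluid velocity. The main new step is an estimate, uniform in $\epsilon$,
that includes the entropy and vorticity modes.

\section{Thomas-Fermi correspondence with entropy}
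\label{tf}

We use the signature $(+,-,-,-)$ and set a reference length and a reference
energy density to one. Take six complex fields
\begin{equation}
\Phi=\frac{\epsilon\chi}{\sqrt2}\,e^{-i\theta/\epsilon},\qquad
\Psi_k=\frac{\epsilon}{\sqrt2}(\alpha_k+i\beta_k),\quad k=0,\dots,4,
\end{equation}
with $\chi>0$, minimally coupled to gravity through
\begin{equation}
{\cal L}=\eta g^{\mu\nu}\left[(D_\mu\Phi)^*D_\nu\Phi
+\Psi^*_{k,\mu}\Psi_{k,\nu}\right]-U(Y,\sigma),\qquad
D_\mu=\partial_\mu-\frac{i}{\epsilon}\alpha_k\beta_{k,\mu}.
\label{lag}
\end{equation}
Repeated indices are summed, $\eta=1$ for an ordinary field, $\eta=-1$ for a
phantom, and
\begin{equation}
Y=\eta\chi^2/2,\qquad \sigma=\alpha_0 .
\end{equation}
For $\Psi_k=0$ this is the Lagrangian of \cite{bil1}, with $1/\epsilon$ in the
role of the mass. Define
\begin{equation}
A_\mu=\theta_{,\mu}+\alpha_k\beta_{k,\mu},\quad X=A^\mu A_\mu,\quad
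j^\mu=\chi^2A^\mu,\quad y=(\chi,\alpha,\beta).
\label{cleb}
\end{equation}
Then
\begin{align}
{\cal L}&=XY-U+\tfrac12\eta\epsilon^2\,y^{,\mu}\cdot y_{,\mu},\\
T_{\mu\nu}&=\eta\left(\chi^2A_\mu A_\nu+\epsilon^2y_{,\mu}\cdot y_{,\nu}\right)
-{\cal L}g_{\mu\nu}.
\label{emt}
\end{align}
With $V(\chi,\sigma)=\eta U$, the field equations are
\begin{equation}
\begin{aligned}
\nabla_\mu j^\mu&=0, &\qquad
\epsilon^2\Box\alpha_k&=j^\mu\beta_{k,\mu}-V_\sigma\delta_{k0},\\
\epsilon^2\Box\chi&=\chi X-V_\chi, &
\epsilon^2\Box\beta_k&=-j^\mu\alpha_{k,\mu}.
\end{aligned}
\label{eom}
\end{equation}
For $\epsilon>0$ these are semilinear wave equations on the spacetime. The
shifts of $\theta$ and $\beta_0$ give two exactly conserved currents, $j^\mu$
and
\begin{equation}
s^\mu=\sigma j^\mu+\epsilon^2\beta_0^{\;,\mu}.
\label{ent}
\end{equation}
The TF approximation consists in dropping the $\epsilon^2$ terms.

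Now take a fluid with energy density $\rho(n,\sigma)$, where $n>0$ is the
particle density and $\sigma=s/n$ is the entropy per particle. As usual,
\begin{equation}
d\rho=h\,dn+nT\,d\sigma,\quad p=nh-\rho,\quad \mu=h-\sigma T,\quad
c_s^2=\frac nh\frac{\partial h}{\partial n}.
\end{equation}
We call the equation of state {\em admissible} if $\rho$ is smooth on a
connected open set whose sections $\sigma={\rm const}$ are intervals, and on
this set
\begin{equation}
\rho+p\neq0,\qquad 0<c_s^2<1 .
\label{adm}
\end{equation}
The TF equivalent potential is defined by
\begin{equation}
\eta={\rm sign}\,h,\qquad Y=\frac{n}{2h},\qquad U=\frac{\rho-p}{2}.
\label{dict}
\end{equation}
Since $\partial\ln|Y|/\partial\ln n=1-c_s^2>0$, we may use $(Y,\sigma)$ as
state variables. From $dp=n\,dh-nT\,d\sigma$ we get
\begin{equation}
dU=h^2dY+nT\,d\sigma,\qquad
M^2\equiv V_{\chi\chi}-\frac{V_\chi}{\chi}=2YU_{YY}
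=\frac{4h^2c_s^2}{1-c_s^2}>0 .
\label{mass}
\end{equation}
Conversely, a potential with $U_Y>0$ and $YU_{YY}>0$ defines an admissible
fluid through $n=2|Y|\sqrt{U_Y}$ and $\rho=YU_Y+U$.

At $\epsilon=0$ the $\chi$ equation gives $X=h^2$. Writing $A_\mu=\eta hu_\mu$,
we find $j^\mu=nu^\mu$, $s^\mu=su^\mu$ and
$T_{\mu\nu}=(\rho+p)u_\mu u_\nu-pg_{\mu\nu}$. The equations for $\Psi_k$, together
with (\ref{cleb}), give
\begin{equation}
u^\nu\theta_{,\nu}=\eta\mu,\qquad u^\nu\beta_{k,\nu}=\eta T\delta_{k0},\qquad
u^\nu\alpha_{k,\nu}=0 .
\label{transport}
\end{equation}

Every adiabatic flow arises in this way. Let the spacetime be
${\cal M}=[0,t_*]\times\Sigma$, where $\Sigma$ is a closed orientable
3-manifold and the slices $\Sigma_t$ are spacelike. Such a $\Sigma$ is
parallelizable, and a parallelizable 3-manifold can be immersed in
$\mathbb R^4$ \cite{hir}. On $\Sigma_0$ let $(\beta_1,\dots,\beta_4)$ be an
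immersion and put $\theta=\beta_0=0$, $\alpha_0=\sigma$. The forms
$d\beta_1,\dots,d\beta_4$ span each cotangent space of $\Sigma_0$. We can
therefore choose smooth $\alpha_1,\dots,\alpha_4$ so that $A$ and $\eta hu$
have the same tangential components. Extend all potentials to ${\cal M}$ by
(\ref{transport}). Then $u^\mu A_\mu=\eta h$, so the two forms agree at every
point of $\Sigma_0$. The Lie derivative of $A$ along $u$ is
$\eta(d\mu+\sigma dT)$. By the Euler equation,
\begin{equation}
u^\mu\left[(hu_\nu)_{,\mu}-(hu_\mu)_{,\nu}\right]=-T\sigma_{,\nu},
\label{euler}
\end{equation}
that of $\eta hu$ is $\eta(dh-Td\sigma)$, which is the same. Hence
$A=\eta hu$ everywhere. With $\chi^2=n/|h|$ we have a solution of (\ref{eom})
at $\epsilon=0$. With $\Phi$ alone, $A$ would be a gradient, the vorticity
would vanish, and (\ref{euler}) would force $T\,d\sigma=0$.

So far the limit is formal, since the neglected terms contain the highest
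derivatives. In section \ref{conv} we prove the following.

\medskip\noindent{\bf Theorem 1.} {\em Let $(\bar g,n,\sigma,u)$ be a smooth
solution on ${\cal M}$ of the Einstein-Euler equations, including
$\nabla_\mu(nu^\mu)=0$ and $u^\mu\sigma_{,\mu}=0$, with an admissible equation
of state. For all sufficiently small $\epsilon>0$, the Einstein equations
coupled to (\ref{lag}), with the potential (\ref{dict}), have a smooth solution
on the whole of ${\cal M}$ such that
\begin{equation}
\begin{gathered}
g-\bar g,\qquad j^\mu-nu^\mu,\qquad s^\mu-su^\mu,\\
T_{\mu\nu}-(\rho+p)u_\mu u_\nu+p\bar g_{\mu\nu},\qquad
\eta u^\nu\theta_{,\nu}-\mu,\qquad \eta u^\nu\beta_{0,\nu}-T
\end{gathered}
\label{errors}
\end{equation}
are $O(\epsilon^2)$ in $C^r({\cal M})$ for every $r$.}
\medskip

No smallness of the flow or of $t_*$ is assumed, and there is no condition on
the heat capacities.

For examples, start from a cold potential $U_0(Y)$ and put
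\begin{equation}
U(Y,\sigma)=U_0\big((1+\eta\sigma^2)Y\big),\qquad |\sigma|<1 .
\label{hot}
\end{equation}
Rescaling $Y$ preserves the conditions $U_Y>0$ and $YU_{YY}>0$, so $U$ is
admissible whenever $U_0$ is. Its thermodynamics is worked out in section
\ref{thermo}.

\subsection{Quartic potential}

For $U_0=U_*\pm Y+\eta\lambda Y^2$, with constants $U_*$ and $\lambda>0$, the
cold fluid has
\begin{equation}
X=2\lambda|Y|\pm1,\qquad c_s^2=\frac{\lambda|Y|}{\lambda|Y|+X}.
\end{equation}
It is admissible wherever $X>0$. The case $\eta=1$ includes the Higgs
potential. For $\eta=-1$ and large $U_*$ we obtain a phantom with $\rho>0$.

\subsection{Generalized Chaplygin gas}

The equation of state $p=-\rho^{-\omega}$, $0<\omega\leq1$, follows from
\begin{equation}
\rho=(1+\eta n^{1+\omega})^{1/(1+\omega)},\qquad c_s^2=-\omega p/\rho .
\end{equation}
The whole branch $\eta=1$ is admissible. For $\omega<1$, so is the part
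$-1/\omega<p/\rho<-1$ of the phantom branch. Expansion lowers $n$ and drives
$p/\rho$ towards $-1$, so an expanding universe stays in this range.

\section{Convergence of the Thomas-Fermi approximation}
\label{conv}

Choose the product structure of ${\cal M}$ so that $e_0=\partial_t$ is parallel
to $u$, and let $e_1,e_2,e_3$ be a global frame on $\Sigma$. Tensors are
represented by their components in this frame. The future unit normal to
$\Sigma_t$ is $N$, and $\varphi=(\theta,y)$ stands for all matter fields. We
write $O(\epsilon^\infty)$ for a quantity that is $O(\epsilon^l)$ in $C^r$ for
all $l$ and $r$. Positive constants $c$, $c'$ are independent of $\epsilon$.

We use the wave gauge relative to $\bar g$. Put
$\Gamma^\lambda=g^{\mu\nu}(\Gamma^\lambda_{\mu\nu}-\bar\Gamma^\lambda_{\mu\nu})$
and consider the reduced equations
\begin{equation}
R_{\mu\nu}-\nabla_{(\mu}\Gamma_{\nu)}
=8\pi G\left(T_{\mu\nu}-\tfrac12g_{\mu\nu}T^\lambda{}_\lambda\right),
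\label{red}
\end{equation}
whose principal part is $-\frac12\Box g_{\mu\nu}$. On $\Sigma_0$ we always take
$g=\bar g$ and $\partial_tg=\partial_t\bar g$. Then $\Gamma^\lambda=0$ initially,
and the Einstein constraints become
\begin{equation}
T_{\mu\nu}N^\nu=\bar T_{\mu\nu}N^\nu\quad\hbox{on }\Sigma_0,
\label{con}
\end{equation}
where $\bar T_{\mu\nu}$ belongs to the fluid.

We rely on three standard facts \cite{cho}. Linear symmetric hyperbolic systems
with smooth coefficients, sources and data have smooth solutions on
${\cal M}$. For $\epsilon>0$, smooth data for (\ref{eom}), (\ref{red}) give a
unique smooth solution. It continues as long as its $H^5\times H^4$ norm is
bounded and the fields stay in a compact subset of their domain, with the
slices uniformly spacelike. Finally, if (\ref{con}) holds, the Bianchi identity
gives $\Gamma^\lambda\equiv0$, so that the full Einstein equations hold.

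\subsection{Perturbation equations}
\label{pert}

Let $(\tilde g,\tilde\varphi)$ be a background that is smooth jointly on
spacetime and in $\epsilon\geq0$. Suppose that it equals the fluid at
$\epsilon=0$ and solves (\ref{eom}), (\ref{red}) up to $O(\epsilon^\infty)$.
We construct it in section \ref{series}. A nearby configuration is described
by $w=(\vartheta,v,\gamma)$, where
\begin{equation}
v=(\xi,a,b)=y-\tilde y,\qquad
\vartheta=\theta-\tilde\theta+\tilde\alpha_kb_k,\qquad \gamma=g-\tilde g .
\end{equation}
With this choice of $\vartheta$, no derivative of $v$ enters the change of $A$
at linear order:
\begin{equation}
A-\tilde A=d\vartheta+\kappa+a_kdb_k,\qquad
\kappa=a_kd\tilde\beta_k-b_kd\tilde\alpha_k .
\label{dA}
\end{equation}
From now on all coefficients are evaluated on the background and their tildes
are dropped. The operator $\Box$ is the scalar wave operator of the full metric
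$g$. Subtracting the background equations, we obtain
\begin{align}
\chi^2\Box\vartheta+C^\mu\cdot v_{,\mu}&=F_1,\label{p1}\\
\epsilon^2\Box v+\Omega Zv-C^\mu\vartheta_{,\mu}+Hv-\Pi\gamma&=\epsilon F_2,
\label{p2}\\
\Box\gamma&=F_3.\label{p3}
\end{align}
Here $Z=j^\mu\partial_\mu$ and $\Omega(\xi,a,b)=(0,-b,a)$. The vector $C^\mu$
and the symmetric matrix $H$ are given by
\begin{align}
C^\mu\cdot v&=2\chi\xi A^\mu+\chi^2\kappa^\mu,\\
v\cdot Hv&=(V_{\chi\chi}-X)\xi^2+2V_{\chi\sigma}\xi a_0+V_{\sigma\sigma}a_0^2
-4\chi\xi A^\mu\kappa_\mu-\chi^2\kappa^\mu\kappa_\mu .
\end{align}
To check these, note that at fixed metric the linear change of $j^\mu$ is
$\chi^2\vartheta^{,\mu}+C^\mu\cdot v$. The term $\Pi\gamma$ comes from varying
the inverse metric in $X$, $j^\mu\beta_{k,\mu}$ and $j^\mu\alpha_{k,\mu}$. It
has smooth coefficients and contains no derivative of $\gamma$.

Each source $F_1$, $F_2$, $F_3$ is a sum of three kinds of terms:

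{\bf i)} terms linear in $\vartheta$, $\partial\vartheta$, $v$,
$\epsilon\partial v$, $\gamma$, $\partial\gamma$, with coefficients uniformly
bounded in every $C^r$;

{\bf ii)} $\epsilon^{-2}$ times a smooth function of position, $\epsilon$, $w$
and $\partial w$ that vanishes to second order at $w=\partial w=0$;

{\bf iii)} a residual of size $O(\epsilon^\infty)$.

\noindent
Only (\ref{p1}) needs a comment. It is obtained from $\nabla_\mu j^\mu=0$ after
multiplication by $\chi^2/(\chi+\xi)^2$. The last term of (\ref{dA}) produces
$a_k\Box b_k$, and we eliminate $\Box b_k$ by (\ref{p2}). This is the origin of
the factor $\epsilon^{-2}$ in ii).

\subsection{Energy estimate}
\label{energy}

We use only the following structure. The background vector $j^\mu$ is future
timelike, $\Omega$ is constant and antisymmetric, $H$ is symmetric, and
\begin{equation}
\Omega v=0\quad\Longrightarrow\quad
C^\mu\cdot v\ \hbox{is parallel to}\ j^\mu\quad\hbox{and}\quad
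v\cdot Hv\geq c|v|^2 .
\label{struct}
\end{equation}
Indeed, $\Omega v=0$ means $a=b=0$, and $V_{\chi\chi}-X$ tends to $M^2>0$ as
$\epsilon\to0$. Assume that $\gamma$ is small in $C^1$, and define the
pointwise norm
\begin{equation}
|w|_*^2=|\vartheta|^2+|\partial\vartheta|^2+|v|^2+\epsilon^2|\partial v|^2
+|\gamma|^2+|\partial\gamma|^2 .
\end{equation}
For a set of scalars $\phi$ let
$J^\mu[\phi]=\phi^{,\mu}\cdot Z\phi-\frac12j^\mu\phi^{,\nu}\cdot\phi_{,\nu}$.
It satisfies $J^\mu N_\mu\geq c|\partial\phi|^2$ and
$\nabla_\mu J^\mu=\Box\phi\cdot Z\phi+O(|\partial\phi|^2)$. Consider the current
\begin{align}
P^\mu={}&\chi^2J^\mu[\vartheta]+\epsilon^2J^\mu[v]+J^\mu[\gamma]
+(C^\mu j^\nu-C^\nu j^\mu)\cdot v\,\vartheta_{,\nu}\nonumber\\
&+j^\mu\left(\tfrac12v\cdot Hv-v\cdot\Pi\gamma\right)\nonumber\\
&+K\left[\tfrac12j^\mu\left(|\Omega v|^2+|\vartheta|^2+|\gamma|^2\right)
+\epsilon^2\,\Omega v\cdot v^{,\mu}\right],
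\label{current}
\end{align}
where $K$ is a constant to be fixed.

To compute its divergence, multiply (\ref{p1}), (\ref{p2}), (\ref{p3}) by
$Z\vartheta$, $Zv$, $Z\gamma$ respectively and add. The terms not bounded by
$|w|_*^2$ are those in which $\partial v$ appears without a factor $\epsilon$.
One of them, $Zv\cdot\Omega Zv$, vanishes. The two terms containing $C^\mu$
combine into
\begin{equation}
(C^\mu j^\nu-C^\nu j^\mu)\cdot v_{,\mu}\vartheta_{,\nu}
=\nabla_\mu\left[(C^\mu j^\nu-C^\nu j^\mu)\cdot v\,\vartheta_{,\nu}\right]
+O(|w|_*^2),
\end{equation}
because antisymmetry removes the second derivatives of $\vartheta$. The term
$(Hv-\Pi\gamma)\cdot Zv$ equals the divergence of the second line of
(\ref{current}) up to $O(|w|_*^2)$. For the third line, antisymmetry of $\Omega$
gives
\begin{equation}
\nabla_\mu\left(\tfrac12j^\mu|\Omega v|^2+\epsilon^2\Omega v\cdot v^{,\mu}\right)
=\Omega v\cdot\left(\Omega Zv+\epsilon^2\Box v\right)+O(|v|^2).
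\end{equation}
By (\ref{p2}), the bracket on the right is $\epsilon F_2+O(|w|_*)$. Altogether,
with $F=(F_1,F_2,F_3)$,
\begin{equation}
|\nabla_\mu P^\mu|\leq c'\left(|w|_*^2+|F|\,|w|_*\right).
\end{equation}

Next we check positivity. By (\ref{struct}), the last term in the first line of
(\ref{current}) depends on $v$ only through $\Omega v$, and
$v\cdot Hv\geq c|v|^2-c'|\Omega v|^2$. By Young's inequality, the first two
lines therefore contribute to $P^\mu N_\mu$ at least
\begin{equation}
c\left(|\partial\vartheta|^2+\epsilon^2|\partial v|^2+|\partial\gamma|^2+|v|^2\right)
-c'\left(|\Omega v|^2+|\gamma|^2\right).
\end{equation}
Fix $K$ large enough to dominate the negative part. The last term of
(\ref{current}) is $O(K\epsilon|w|_*^2)$ and is absorbed for small $\epsilon$.
Hence $E[w]=\int_{\Sigma_t}P^\mu N_\mu$ is uniformly equivalent to
$\int_{\Sigma_t}|w|_*^2$, and
\begin{equation}
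\frac{dE}{dt}\leq c'\left(E+\|F\|_{L^2}\sqrt E\right).
\label{est}
\end{equation}
The sign $\eta$ enters only through $F_3$, so the estimate holds equally for a
phantom.

\subsection{Asymptotic series}
\label{series}

We solve (\ref{eom}), (\ref{red}) and (\ref{con}) as formal power series in
$\epsilon^2$, starting from the fluid. At each order the new coefficient
$(\vartheta,v,\gamma)$ obeys the linearization of the $\epsilon=0$ equations,
with smooth sources known from lower orders. This linearization is
(\ref{p1})--(\ref{p3}) with $\epsilon=0$, $g=\bar g$ and sources of type i).

Write $z=(a,b)$, and let $\simeq$ denote equality up to known terms and terms
linear in $\partial\vartheta$, $z$, $\gamma$, $\partial\gamma$. The first
component of (\ref{p2}) is now algebraic. It expresses $\xi$ as
$2\chi A^\mu\vartheta_{,\mu}/M^2$ plus known terms and terms linear in $z$ and
$\gamma$. Since $j$ is parallel to $e_0$, the other components give
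$e_0z\simeq0$. After $\xi$ is eliminated, (\ref{p1}) becomes
\begin{equation}
{\cal G}^{\mu\nu}e_\mu e_\nu\vartheta+C_z^i\cdot e_iz\simeq0,\qquad
{\cal G}^{\mu\nu}=\chi^2\left(\bar g^{\mu\nu}+4A^\mu A^\nu/M^2\right),
\end{equation}
where $C_z^i$ is the part of $C^i$ that multiplies $z$. We have
${\cal G}^{00}>0$. The matrix ${\cal G}^{il}=\chi^2\bar g^{il}$ is negative
definite, because covectors that annihilate $u$ are spacelike. Define
$\pi_0=e_0\vartheta$ and
${\cal G}^{il}\pi_l={\cal G}^{il}e_l\vartheta+C_z^i\cdot z$. Then
\begin{equation}
\begin{aligned}
{\cal G}^{00}e_0\pi_0+2{\cal G}^{0i}e_i\pi_0+{\cal G}^{il}e_i\pi_l&\simeq0,\\
-{\cal G}^{il}e_0\pi_l+{\cal G}^{il}e_l\pi_0&\simeq0 .
\end{aligned}
\end{equation}
Together with $e_0z\simeq0$, $e_0\vartheta=\pi_0$ and the usual first order form
of $\Box\gamma\simeq0$, this is a symmetric hyperbolic system. The equation for
$\pi_l$ is the time derivative of its definition, so the definition is
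preserved. Thus the linear equations can be solved on ${\cal M}$ for any smooth
initial values of $\vartheta$, $e_0\vartheta$, $z$, $\gamma$, $e_0\gamma$.

We choose these values to satisfy (\ref{con}). Set
$\gamma=e_0\gamma=\vartheta=b=a_0=0$ on $\Sigma_0$. By the immersion property,
the remaining data $e_0\vartheta,a_1,\dots,a_4$ can give the covector
$B=d\vartheta+\kappa$ any prescribed value along $\Sigma_0$. Up to known terms,
$\xi=2\chi A\cdot B/M^2$, and the contribution to
$\eta\chi^{-2}T_{\mu\nu}N^\nu$ at this order is
\begin{equation}
(A\cdot N)B_\mu-(A\cdot B)N_\mu
+\left[B\cdot N+\frac{4}{M^2}(A\cdot B)(A\cdot N)\right]A_\mu .
\label{lincon}
\end{equation}
This linear map of $B$ is invertible. For suppose that (\ref{lincon}) vanishes.
Contraction with $A^\mu$ shows that the square bracket is zero, so
$(A\cdot N)B=(A\cdot B)N$. Substituting this into the bracket gives
$(A\cdot B)[1+4(A\cdot N)^2/M^2]=0$, and hence $B=0$. Therefore (\ref{con}) can
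be met at every order.

By Borel's lemma, the formal series is the Taylor series of a family
$(\tilde g,\tilde\varphi)$ that is smooth in $\epsilon^2$. It is obtained by
multiplying each term by a cutoff in $\epsilon$, so $\tilde g$ has exactly the
Cauchy data of $\bar g$. This family satisfies (\ref{eom}), (\ref{red}) and
(\ref{con}) up to $O(\epsilon^\infty)$.

\subsection{Exact solutions}
\label{exact}

The remaining error in the constraints can be removed algebraically. Keep the
values of all fields on $\Sigma_0$, and change the normal derivatives of
$\theta,\beta_1,\dots,\beta_4$ so that
\begin{equation}
A\cdot N\to A\cdot N+\tau,\qquad
N^\mu\beta_{k,\mu}\to N^\mu\beta_{k,\mu}+\epsilon^{-2}\zeta^i\beta_{k,i}
\quad(k\geq1).
\end{equation}
Here $\tau$ is a function and $\zeta$ a vector field on $\Sigma_0$. By
(\ref{emt}), $\eta T_{\mu\nu}N^\nu$ changes by
\begin{equation}
\chi^2\tau A_\mu+\sum_{k\geq1}(\zeta^i\beta_{k,i})\beta_{k,\mu}
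\label{adjust}
\end{equation}
plus a quadratic form in $(\tau,\zeta)$ with coefficients $O(\epsilon^{-2})$.
The linear map (\ref{adjust}) is invertible at $\epsilon=0$. Indeed, if it
vanishes, contraction with $u^\mu$ gives $\tau=0$ by (\ref{transport}).
Contraction with $\zeta^\mu$ then gives $\zeta=0$ by the immersion property.
Hence it is uniformly invertible for small $\epsilon$. After rescaling
$(\tau,\zeta)$ by $\epsilon^2$, the implicit function theorem gives a smooth
solution $(\tau,\zeta)=O(\epsilon^\infty)$ of (\ref{con}).

Let $(g,\varphi)$ be the exact solution with these data, and let $w$ describe
its difference from the background. On $\Sigma_0$ both $w$ and $e_0w$ are
$O(\epsilon^\infty)$. So are the higher time derivatives, since each use of the
equations costs only a fixed power of $\epsilon$. Let $e^I$ be a product of
$|I|$ frame vectors, $e_0$ included, and for $r\geq4$ put
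\begin{equation}
E_r=\sum_{|I|\leq r}\epsilon^{4|I|}E[e^Iw].
\end{equation}
The sum $\|w\|_{r+1}$ of the $L^2(\Sigma_t)$ norms of all spacetime derivatives
up to order $r+1$ satisfies $\|w\|_{r+1}\leq c'\epsilon^{-2r-1}\sqrt{E_r}$. We
work on the maximal time interval on which
\begin{equation}
\sqrt{E_r}\leq\epsilon^{4r+4}.
\label{boot}
\end{equation}
There $\|w\|_{r+1}$ is small, and so is the $C^1$ norm of $w$.

The quantity $\epsilon^{2|I|}e^Iw$ solves (\ref{p1})--(\ref{p3}) with new
sources, which we estimate in $L^2$.

{\bf a)} Derivatives of the terms i), and commutators with the background part
of the second order operators, are bounded pointwise by
$c'\epsilon^{2|I|}\sum_{|J|\leq|I|}|e^Jw|_*$. For (\ref{p2}) this uses the factor
$\epsilon^2$ in front of $\Box$. Their norm is at most $c'\sqrt{E_r}$.

{\bf b)} Commutators with the first and zeroth order operators contain only
$e^Jw$ and $\partial e^Jw$ with $|J|\leq|I|-1$. These are bounded by
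$\epsilon^{-1}|e^Jw|_*$, and writing the source of (\ref{p2}) as $\epsilon F_2$
costs another $\epsilon^{-1}$. The extra weight $\epsilon^2$ compensates for
both losses, so the norm is again at most $c'\sqrt{E_r}$.

{\bf c)} Derivatives of the terms ii), and commutators with
$\Box_g-\Box_{\tilde g}$, are at least quadratic in derivatives of $w$ of order
at most $r+1$. In each product at most one factor has more than $r/2+1$
derivatives. The others are bounded pointwise by $c'\|w\|_{r+1}$, by the
Sobolev inequality. The norm is at most
$c'\epsilon^{-2}\|w\|_{r+1}^2\leq c'\epsilon^{-4r-4}E_r$, which by (\ref{boot})
is at most $c'\sqrt{E_r}$.

The residuals remain $O(\epsilon^\infty)$. Summing (\ref{est}) over $I$ gives
\begin{equation}
\frac{dE_r}{dt}\leq c'E_r+O(\epsilon^\infty),\qquad E_r(0)=O(\epsilon^\infty).
\end{equation}
By Gronwall's inequality, $E_r$ is smaller than every power of $\epsilon$,
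uniformly in $t$. This strictly improves (\ref{boot}) for small $\epsilon$. The
case $r=4$ shows that the solution extends to $t_*$, and the general case gives
$w=O(\epsilon^\infty)$. The background differs from the fluid by
$O(\epsilon^2)$ in every $C^r$, so Theorem 1 is proved.

\subsection{Flat field space}

The kinetic term in (\ref{lag}) describes a curved field space. At the price of
more fields, all interactions can be moved into the potential. The Lagrangian
is then the direct multi-field analogue of the one in \cite{bil1},
\begin{equation}
{\cal L}=\eta\left[\frac12\sum_{m=1}^{D}g^{\mu\nu}\Xi^*_{m,\mu}\Xi_{m,\nu}
-{\cal V}(\Xi)\right].
\label{flat}
\end{equation}

\medskip\noindent{\bf Theorem 2.} {\em Under the assumptions of Theorem 1, for
each small $\epsilon$ there are a finite $D$, a smooth potential ${\cal V}$
invariant under a group $U(1)^6$ of phase rotations, and an exact solution on
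${\cal M}$ of the Einstein equations coupled to (\ref{flat}), with the following
property. Its metric, its energy-momentum tensor and two of its $U(1)$ currents,
suitably normalized, differ from $\bar g$, $\bar T_{\mu\nu}$, $nu^\mu$ and
$su^\mu$ by $O(\epsilon^2)$ in every $C^r$.}
\medskip

We embed the field space by Nash's methods \cite{nash} and confine the fields to
it by a steep potential, as is done for particles and wave maps in \cite{rub}.
Fix $\epsilon$ and write $\varrho=(\chi,\alpha)$, $\Theta=(\theta,\beta)$. The
field space metric is
\begin{equation}
\epsilon^2d\varrho^2+{\cal B}(\varrho),\qquad
{\cal B}=\chi^2(d\theta+\alpha_kd\beta_k)^2+\epsilon^2d\beta^2 .
\end{equation}
Restrict $\varrho$ to a closed box in $\chi>0$ whose interior contains the
range of the solution. Extend $V$ smoothly to the box from a neighborhood of
that range.

The forms $(q\cdot d\Theta)^2$ with $q\in\mathbb Z^6$ generate a convex cone
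that is dense in the cone of nonnegative forms. It therefore contains all
positive definite forms. Subtract a small multiple of $d\Theta^2$ from
${\cal B}$, so that the remainder is positive definite. Near each $\varrho$,
enclose the remainder in the interior of a simplex of positive definite forms.
Its barycentric coordinates are smooth and positive, so they have smooth square
roots. Gluing with a partition of unity by squares gives a finite sum
\begin{equation}
{\cal B}(\varrho)=\sum_mc_m(\varrho)^2(q_m\cdot d\Theta)^2,\qquad
q_m\in\mathbb Z^6,
\end{equation}
with smooth $c_m$. The first six $q_m$ are the unit vectors, with constant
$c_m>0$. The complex functions
\begin{equation}
\Xi_m=\Lambda^{-1}c_m(\varrho)\exp(i\Lambda q_m\cdot\Theta)
\end{equation}
induce the metric ${\cal B}+\Lambda^{-2}\sum dc_m^2$. For large $\Lambda$, the
missing part $\epsilon^2d\varrho^2-\Lambda^{-2}\sum dc_m^2$ is a Riemannian
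metric on the box. By Nash's theorem, every compact smooth Riemannian manifold
has a smooth isometric embedding in some Euclidean space. We add the
coordinates of such an embedding of the box as neutral fields. With $\Theta$
taken modulo $2\pi/\Lambda$, this gives an isometric embedding $\iota$ of the
field space in $\mathbb C^D$. Shifts of $\Theta$ act on $\mathbb C^D$ as phase
rotations.

In a thin invariant tube around the part of the image that we need, set
\begin{equation}
{\cal V}=V\circ{\rm pr}+\frac{{\rm dist}^2}{2\delta^2},
\end{equation}
where pr is the nearest point projection, dist is the distance to the image and
$\delta>0$. Extend ${\cal V}$ to $\mathbb C^D$ with an invariant cutoff. The
space of pairs $(\varrho,\Theta)$ with real $\Theta$ is contractible, so it
carries a global orthonormal normal frame $\nu_m$. Write
$\Xi=\iota(\varphi)+\delta\,{\sf v}^m\nu_m(\varphi)$. The gradient of
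${\rm dist}^2/2$ is the normal displacement, so the field equations become
\begin{equation}
\Box\varphi={\cal F},\qquad \delta^2\Box{\sf v}+{\sf v}=\delta{\cal F}',
\label{tube}
\end{equation}
where ${\cal F}$ and ${\cal F}'$ are smooth functions of $g$, $\varphi$,
$\partial\varphi$, $\delta{\sf v}$ and $\delta\partial{\sf v}$. The tensor
$T_{\mu\nu}$ is a smooth function of the same arguments plus
$\frac12\eta|{\sf v}|^2g_{\mu\nu}$. At $\delta=0$ we have ${\sf v}=0$ and recover
the theory (\ref{lag}).

Expand in powers of $\delta$ about the solution of Theorem 1. At each order,
${\sf v}$ is fixed algebraically by lower orders, and $(g,\varphi)$ solves a
linear system of wave equations. Since (\ref{adjust}) is invertible, the normal
derivative of $\varphi$ can be chosen to satisfy (\ref{con}) at every order.
After Borel summation, the implicit function theorem makes (\ref{con}) exact
with a correction $O(\delta^\infty)$.

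Let $\vartheta$, $v$, $\gamma$ now be the differences of $\varphi$, ${\sf v}$,
$g$ from the Borel sum. By (\ref{tube}) they satisfy (\ref{p1})--(\ref{p3})
with $\epsilon$ replaced by $\delta$, with $\chi=1$, $H=1$, $C=\Omega=\Pi=0$, and
with sources of the types i)--iii). Condition (\ref{struct}) holds trivially.
The estimates of sections \ref{energy} and \ref{exact} therefore give an exact
solution on ${\cal M}$. Its $(g,\varphi,{\sf v})$ lies within $O(\delta)$ of the
solution of Theorem 1 in every $C^r$. The same is then true of $T_{\mu\nu}$ and
of the Noether currents of the shifts of $\theta$ and $\beta_0$. Finally,
choose $\delta(\epsilon)$ so that these errors are below $\epsilon^2$ in $C^r$
for all $r\leq1/\epsilon$. This proves Theorem 2.

\section{Thermodynamics of hot k-essence}
\label{thermo}

Take a cold admissible $k$-essence with particle density $\nu$, energy density
$\rho_0(\nu)$ and pressure $W(h_0^2)$, where $h_0=\rho_0'(\nu)$ and
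$dp=\nu\,dh_0$. The thermal extensions found in \cite{bil1} are
\begin{equation}
p=W\big(\mu^2f(x)\big),\qquad x=T/\mu .
\label{family}
\end{equation}
Put $\psi=\sqrt f$ and $\ell=\psi-x\psi'$, so that $h_0=\mu\psi$.
Differentiating $p$ with respect to $\mu$ and $T$ gives
\begin{equation}
n=\nu\ell,\qquad s=\nu\psi',\qquad
\frac{d\sigma}{dx}=\frac{\psi\psi''}{\ell^2}.
\end{equation}
On any interval where $\ell>0$ and $\psi''\neq0$, we may regard $\ell$ as a
function of $\sigma$. Then $\rho=Ts+\mu n-p$ and (\ref{dict}) yield
\begin{equation}
\rho(n,\sigma)=\rho_0\big(n/\ell(\sigma)\big),\qquad
U(Y,\sigma)=U_0\big(Y/\ell(\sigma)^2\big).
\end{equation}
This fluid has the same relation $p(\rho)$ and the same sound speed as the cold
one, so it is admissible. Hence every such member of the family
(\ref{family}) is a limit of scalar field theories in the sense of Theorems 1
and 2.

The choice $f=1+\eta x^2$, of the form suggested in \cite{bil1}, gives
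$\sigma=\eta x$ and the potential (\ref{hot}). In this case
\begin{equation}
\nu=n\sqrt{1+\eta\sigma^2},\qquad
T=\frac{|h_0|\,\sigma}{\sqrt{1+\eta\sigma^2}},\qquad
\mu=\frac{h_0}{\sqrt{1+\eta\sigma^2}},\qquad s=\frac{nT}{|\mu|}.
\end{equation}
The heat capacities per particle are $T\,\partial\sigma/\partial T$ at fixed
$\nu$ and at fixed $n$. Using $d\ln|h_0|=c_s^2\,d\ln\nu$, we find
\begin{equation}
c_p=\sigma(1+\eta\sigma^2),\qquad
c_V=\frac{\sigma(1+\eta\sigma^2)}{1+\eta c_s^2\sigma^2}.
\end{equation}
For $0<\sigma<1$ and either sign of $\eta$, the quantities $T$, $s$, $c_p$ and
$c_V$ are all positive, and $s$ vanishes at $T=0$.

For example, fill a flat Friedmann universe with toroidal sections with either
phantom fluid of section \ref{tf}, at constant $\sigma\in(0,1)$. Theorems 1 and
2 then provide exact field configurations that violate the null energy
condition and carry a positive entropy charge. Since $\sigma$ is constant,
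$d\ln T=c_s^2\,d\ln n$, so this phantom cools as it expands. The heating found
in \cite{lim} occurs for constant negative $p/\rho$, where $c_s^2<0$.

Two known obstructions \cite{dub2} show how far this can go. First, the second
derivative of $\rho(n,s)$ along a ray of constant $\sigma$ is given by
$n^2\partial^2\rho/\partial n^2=c_s^2(\rho+p)$. No phantom with $c_s^2>0$ can
therefore have a convex energy density. Second, the sign $\eta=-1$ cannot be
avoided. For $\eta=1$, both (\ref{lag}) and (\ref{flat}) obey the null energy
condition, and this condition survives uniform limits of $g$ and $T_{\mu\nu}$.
Combined with Theorem 2, this gives an exact criterion: {\em a solution as in
Theorem 1 is a limit of solutions of ghost-free theories of the form
(\ref{flat}) if and only if $\rho+p>0$.}

\section{Temperature and chemical potential}

We can now see why the one-field theory gives $T=S=0$. In \cite{bil1} the
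chemical potential enters as a shift of $\theta_{,0}$. There is no second shift
symmetry through which $T$ could enter. Here the entropy is itself a charge,
and (\ref{transport}) shows that equilibrium requires two shifts,
\begin{equation}
\theta=\eta\mu t,\qquad \beta_0=\eta Tt,\qquad X=(\mu+\sigma T)^2 .
\label{shift}
\end{equation}
In flat spacetime, take $\chi$ and $\sigma$ constant and
$\Psi_1=\dots=\Psi_4=0$. Then (\ref{shift}) solves (\ref{eom}) exactly, for any
$\epsilon$, if and only if $(Y,\sigma)$ is a stationary point of $XY-U$. By
(\ref{mass}), the fluid state with these values of $T$ and $\mu$ is such a
point, and there
\begin{equation}
p(T,\mu)+U(Y,\sigma)=(\mu+\sigma T)^2\,Y .
\label{legendre}
\end{equation}
This extends the Legendre relation $W+U=XY$ of \cite{bil1} to nonzero
temperature.

If $\sigma$ is frozen at a constant $\sigma_0$, then (\ref{shift}) gives
$f=(1+\sigma_0x)^2$. This is the solution derived for a single field in
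\cite{bil2}, and it is precisely the degenerate case $\psi''=0$ of section
\ref{thermo}. Requiring $S=0$ at $T=0$ then forces $\sigma_0=0$. When $\sigma$
is a field, its stationary value in (\ref{legendre}) varies with $T$, and the
same requirement is compatible with $S>0$ at $T>0$.

\section{Summary and conclusion}

We have extended the TF correspondence from cold, irrotational $k$-essence to
self-gravitating perfect fluids with entropy and vorticity. For every admissible
equation of state, canonical or phantom, each smooth flow on a closed
orientable space is approximated by exact solutions of a scalar field theory,
with error $O(\epsilon^2)$ in all derivatives. Six complex fields suffice on a
curved field space. On a flat field space a finite number suffices, which may
grow as $\epsilon\to0$. As a consequence, the phantom states of positive entropy
that thermodynamics allows are attained as limits of field configurations, at
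positive temperature and with positive heat capacities.

The results are classical, and they concern suitably prepared data on finite
time intervals where the flow is smooth. The entropy is the thermodynamic
entropy of the limiting fluid, represented by the charge of the current
(\ref{ent}); it is not obtained by counting microstates. Nothing is claimed
about the quantum stability of phantom fields. The endpoints $c_s^2=0$ and
$c_s^2=1$ are not covered, and outside $[0,1]$ the one-field theory is already
linearly unstable \cite{bab}. Whether the approximation remains uniform for all
future times in an accelerating universe is left open.

\end{document}
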